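\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}

\title{Bent functions of maximal degree from Gauss sums and Singer relative difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2004, Hou proved that a bent function in $n\geqslant2$ variables over a field of odd prime order $p$ has degree at most $(p-1)n/2+1$, and at most $(p-1)n/2$ if it is weakly regular. Using multiplicative characters and Singer relative difference sets, we show that both bounds are sharp for every odd prime. The first is attained for $n=4$ and all $n\geqslant6$. The second, which is classically attained for even $n$, is also attained for all odd $n\geqslant23$.
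\end{abstract}

\keywords{algebraic degree; bent function; Gauss sum; Singer relative difference set; Singer weighing matrix; weakly regular bent function.
\\{\bf Mathematics Subject Classification (2020) 94D10, 05B10, 11T24}}

\maketitle

\section{Introduction}
Let $p$ be an odd prime, $\zeta=e^{2\pi i/p}$, and $V$ be an $n$-dimensional vector space over $\bF_p$ with a non-degenerate bilinear form $b\cdot x$. A function $f:V\to\bF_p$ is {\it bent} if its Walsh transform
$$\widehat f(b)=\sum_{x\in V}\zeta^{f(x)-b\cdot x}$$
has absolute value $p^{n/2}$ for all $b\in V$. Equivalently, the graph of $f$ is a $(p^n,p,p^n,p^{n-1})$-relative difference set in $V\times\bF_p$. Put $g=\sum_{x\in\bF_p}\zeta^{x^2}$. Kumar, Scholtz and Welch~\cite{KSW} showed that a bent function $f$ satisfies
\begin{align}\label{sign}\widehat f(b)=\varepsilon_f(b)\,g^n\,\zeta^{f^*(b)}\end{align}
for unique functions $\varepsilon_f:V\to\{\pm1\}$ and $f^*:V\to\bF_p$. We call $\varepsilon_f$ the {\it sign function} of $f$. When it is constant, $f$ is said to be {\it weakly regular}. A function $\varphi$ from $V$ to a field of characteristic $p$ is given in coordinates by a unique polynomial of degree at most $p-1$ in each variable, and the total degree of this polynomial is the (algebraic) {\it degree} $\deg\varphi$. Functions with values $\pm1$ are reduced modulo $p$ when we speak of their degree. The degrees of $f$ and $\varepsilon_f$ depend neither on the coordinates nor on the bilinear form. Our subject is the largest degree that a bent function can have.

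Bent functions were introduced for $p=2$ by Rothaus~\cite{R}, who proved the sharp bound $\deg f\leqslant n/2$ for $n\geqslant4$. For odd primes, Hou obtained the following bounds.

\begin{thm}[Hou \cite{H}]\label{hou}
Let $f$ be a bent function in $n$ variables over $\bF_p$, where $p$ is odd and $p^n>3$. Then
\begin{align}\label{b1}\deg f\leqslant\frac{(p-1)n}{2}+1.\end{align}
If $f$ is weakly regular, then
\begin{align}\label{b2}\deg f\leqslant\frac{(p-1)n}{2}.\end{align}
\end{thm}

For even $n$, the bound (\ref{b2}) is attained by Maiorana-McFarland functions $x\cdot y+\varphi(y)$ on $\bF_p^{n/2}\times\bF_p^{n/2}$. It is also attained by functions of partial spread type (see \cite{KP} for a recent account). This leaves two problems: is (\ref{b1}) sharp, and is (\ref{b2}) sharp for odd $n$? \c{C}e\c{s}melio\u{g}lu, McGuire and Meidl~\cite{CMM} constructed infinite families of non-weakly regular bent functions by gluing quadratic functions with disjoint Walsh supports. \c{C}e\c{s}melio\u{g}lu and Meidl~\cite{CM1,CM2} extended this method and reached the degree $(p-1)(n-1)/2+2$ for odd $n$. In this way they attained (\ref{b1}) for $p=3$ and odd $n$, and (\ref{b2}) for $p\in\{3,5\}$ and odd $n$. To our knowledge, no function attaining (\ref{b1}) was known for any $p\geqslant5$ or for any even $n$, and no weakly regular function attaining (\ref{b2}) was known for any $p\geqslant7$ and odd $n$. We answer both questions affirmatively for every odd prime.

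Our use of Gauss sums follows the work of Chen and Feng~\cite{CF} on Paley type group schemes, who trace their approach back to Dillon. They pass from additive to multiplicative characters of a finite field, so that a condition on additive character sums becomes a question of divisibility by $p$, governed by Gauss sums and the Singer relative difference set. We treat equation (\ref{sign}) in a similar way. The Singer circulant weighing matrix, which is central in \cite{CF}, reappears here in the sign function of a bent function.

From now on $d=(p-1)/2$, $\tr$ denotes the trace from a finite field of characteristic $p$ to $\bF_p$, and $\eta$ denotes the quadratic character of the field under consideration. The Singer relative difference set in $\bF^*_{p^l}$ is
$$R_l=\{x\in\bF_{p^l}~|~\tr(x)=1\}.$$
Our results are Theorems~\ref{main1}--\ref{main3}. The first one characterizes equality in (\ref{b1}) by the signs alone.

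\begin{thm}\label{main1}
Let $f$ be a bent function in $n$ variables over $\bF_p$, where $p^n>3$. Then $\deg\varepsilon_f\leqslant(p-1)n/2-1$, and equality holds if and only if $\deg f=(p-1)n/2+1$.
\end{thm}

One consequence is that all bent functions in two variables are weakly regular (Corollary~\ref{two}), so (\ref{b1}) is not attained for $n=2$. In higher dimensions, sign functions of the required degree do exist.

\begin{thm}\label{main2}
Let $p$ be any odd prime, and let $n=4$ or $n\geqslant6$. Then there is a bent function of degree $(p-1)n/2+1$ in $n$ variables over $\bF_p$.
\end{thm}

For the second bound the signs must be constant. We achieve this with three quadratic forms whose signs cancel.

\begin{thm}\label{main3}
Let $p$ be any odd prime, $K=\bF_{p^5}$, $r\in R_5$, and $X=\{x\in K~|~\tr(rx)=0\}$. Regard $R_5$ as a vector space with origin $r$, and let $\delta:K\to\bF_p$ be the characteristic function of $\bF_p$. Then
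$$f(z,x,u,v,w)=\tr\left(zx+u^2+zv^2+\frac{w^2}{z}\right)+\delta\left(x+\frac{u^2}{z}+v^2\right)$$
is a weakly regular bent function of degree $23(p-1)/2$ on the $23$-dimensional space $R_5\times X\times K^3$. Moreover, for every odd $n\geqslant23$ there is a weakly regular bent function of degree $(p-1)n/2$ in $n$ variables over $\bF_p$.
\end{thm}

Table~\ref{t1} summarizes the outcome. Its question marks are the cases that we do not settle.

Section~\ref{prelim} collects facts on degrees, Gauss sums and Singer relative difference sets. Section~\ref{multi} compares the multiplicative character sums of a bent function with those of its sign function, and deduces a construction of bent functions of maximal degree. The three theorems are proved in Section~\ref{proofs}. Section~\ref{con} gives small examples and lists the remaining cases.

\begin{table}[ht]
\caption{Sharpness of Hou's bounds}\label{t1}
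\centering\small
\begin{tabular}{|c|c|c|}
\toprule
$n$ & (\ref{b1}) is attained for & (\ref{b2}) is attained for\\
\midrule
$2$ & no $p$, Corollary~\ref{two} & all $p$, classical\\
\midrule
$3$, $5$ & $p=3$ \cite{CM1,CM2}; $p\geqslant5$? & $p=3,5$ \cite{CM1,CM2}; $p\geqslant7$?\\
\midrule
even, $\geqslant4$ & all $p$, Theorem~\ref{main2} & all $p$, classical\\
\midrule
odd, $7$ to $21$ & all $p$, Theorem~\ref{main2} & $p=3,5$ \cite{CM1,CM2}; $p\geqslant7$?\\
\midrule
odd, $\geqslant23$ & all $p$, Theorem~\ref{main2} & all $p$, Theorem~\ref{main3}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries on degrees and Singer relative difference sets}\label{prelim}
We begin with degrees. One always has $\deg(\varphi\psi)\leqslant\deg\varphi+\deg\psi$, with equality if $\varphi$ and $\psi$ are non-zero functions of disjoint sets of variables. Restriction to an affine subspace does not increase the degree.

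Let $q=p^l$. For $x\in\bF_q$ we write $x_{[i]}=x^{p^i}$, with $i$ taken modulo $l$. Each $x_{[i]}$ is an $\bF_p$-linear function of $x$. Let $s(j)$ be the sum of the digits of $j$ in base $p$. Every function $\varphi:\bF_q\to\bF_q$ has a unique expansion
\begin{align}\label{exp}\varphi(x)=\sum_{j=0}^{q-1}c_j(\varphi)x^j,\end{align}
and it is well known that $\deg\varphi$ is the largest $s(j)$ with $c_j(\varphi)\ne0$. The coefficients satisfy
\begin{align}\label{coef}c_{q-1}(\varphi)=-\sum_{x\in\bF_q}\varphi(x),\qquad c_j(\varphi)=-\sum_{x\in\bF^*_q}\varphi(x)x^{-j}\end{align}
for $0<j<q-1$.

\begin{lem}\label{sum}
{\rm(i)} A function $\varphi$ on $\bF_p^m$ has degree $m(p-1)$ if and only if $\sum_x\varphi(x)\ne0$. Hence $\sum_x\varphi(x)M(x)\ne0$ implies that $\deg\varphi\geqslant m(p-1)-\deg M$.

{\rm(ii)} Let $e_0,\dots,e_{l-1}$ be non-negative integers with sum at most $l(p-1)$. Then $\sum_{x\in\bF_{p^l}}\prod_i x_{[i]}^{e_i}$ is $-1$ if every $e_i$ equals $p-1$, and is $0$ otherwise.
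\end{lem}
\begin{proof}
The sum $\sum_{x\in\bF_p}x^e$ is $0$ for $0\leqslant e<p-1$ and $-1$ for $e=p-1$, which gives (i). In (ii), if every $e_i$ equals $p-1$, then the product is $x^{p^l-1}$. Otherwise either $\sum_ie_i<l(p-1)$, or some $e_i\geqslant p$ and we can replace $x_{[i]}^p$ by $x_{[i+1]}$. In both cases the product has degree less than $l(p-1)$, and (i) applies.
\end{proof}

The Gauss sum of a character $\chi$ of $\bF_q^*$ is $G(\chi)=\sum_{x\in\bF_q^*}\chi(x)\zeta^{\tr(x)}$. It has absolute value $\sqrt q$ if $\chi$ is non-principal. Completing the square gives
\begin{align}\label{quadK}\sum_{u\in\bF_q}\zeta^{\tr(cu^2-\alpha u)}=\eta(c)\,G(\eta)\,\zeta^{-\tr(\alpha^2/(4c))}\end{align}
for $c\in\bF_q^*$ and $\alpha\in\bF_q$ (see \cite[Theorem 5.33]{LN}). Suppose that $Q$ is a polynomial of degree $2$ on $\bF_p^l$ whose quadratic part $u^\top Bu$ has a non-singular symmetric matrix $B$. We then say that $Q$ is {\it non-degenerate of type} $\eta(\det B)$. Diagonalizing $B$ shows that
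\begin{align}\label{quad}\sum_{u\in\bF_p^l}\zeta^{Q(u)}=\eta(\det B)\,g^l\,\zeta^{j}\quad\text{for some }j.\end{align}
By (\ref{quadK}) and (\ref{quad}), the form $\tr(cu^2)$ on $\bF_q$ has type $\kappa\eta(c)$, where $\kappa=\pm1$ is independent of $c\ne0$.

Let $\fP$ be a prime ideal above $p$ in $\bZ[\zeta,e^{2\pi i/(q-1)}]$ and $\nu$ be the associated valuation. Thus $\nu(\zeta-1)=1$, $\nu(p)=p-1$ and $\nu(g)=d$. We identify the residue field of $\fP$ with $\bF_q$. The Teichm\"uller character $\omega$ is the character of $\bF_q^*$ such that $\omega(x)$ reduces to $x$ modulo $\fP$.

\begin{thm}[{Stickelberger, see \cite[Chapter 11]{BEW}}]\label{stick}
For $0<j<q-1$, we have $\nu(G(\omega^{-j}))=s(j)$.
\end{thm}

In odd dimensions, both of our constructions depend on the fact that one particular character sum of $R_l$ is prime to $\fP$.

\begin{lem}\label{singer}
If $l\geqslant2$, then $\sum_{z\in R_l}\bigl(z_{[0]}z_{[1]}\bigr)^{-d}\ne0$ in $\bF_{p^l}$.
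\end{lem}
\begin{proof}
Let $j=d+dp=(p^2-1)/2$ and $\chi=\omega^{-j}$. This character is non-principal, and it is trivial on $\bF_p^*$ because $p-1$ divides $j$. For each $t\in\bF_p^*$, the sum of $\chi$ over the set $tR_l$ of elements of trace $t$ is therefore $\chi(R_l)=\sum_{z\in R_l}\chi(z)$. It follows that the sum of $\chi$ over the non-zero elements of trace $0$ is $-(p-1)\chi(R_l)$. This gives Yamamoto's formula~\cite{Y}
$$G(\chi)=-(p-1)\chi(R_l)+\chi(R_l)\sum_{t\in\bF_p^*}\zeta^t=-p\,\chi(R_l).$$
By Theorem~\ref{stick}, $\nu(G(\chi))=p-1=\nu(p)$. Hence $\chi(R_l)$ is non-zero modulo $\fP$.
\end{proof}

For odd $l$, the values of $\eta$ on $R_l$ are the non-zero coefficients of the Singer circulant weighing matrix of \cite[Section 2]{CF}. Lemma~\ref{singer} determines the degree of this function.

\begin{cor}\label{weigh}
If $l\geqslant2$, then the restriction of $\eta$ to the affine space $R_l$ has degree exactly $ld$.
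\end{cor}
\begin{proof}
Modulo $p$ we have $\eta(z)=\prod_{i=0}^{l-1}z_{[i]}^d$, so the degree is at most $ld$. Let $M(z)=\prod_{i=2}^{l-1}z_{[i]}^d$. Since $\prod_{i=0}^{l-1}z_{[i]}^{2d}=1$ for $z\ne0$, we have $\eta(z)M(z)=(z_{[0]}z_{[1]})^{-d}$ on $R_l$. By Lemmas~\ref{singer} and~\ref{sum}(i), the degree is at least $2(l-1)d-(l-2)d=ld$.
\end{proof}

To raise the dimension we use a special case of the generalized Maiorana-McFarland construction of \cite{CMM,CMP}.

\begin{lem}\label{step}
Let $f$ be a bent function of degree $D>2$ in $n$ variables. Then there is a bent function $F$ of degree $D+p-1$ in $n+2$ variables, which is weakly regular if $f$ is.
\end{lem}
\begin{proof}
Choose a non-degenerate quadratic form $Q$ in $n$ variables of type $\varepsilon_f(0)$, and for $y,z\in\bF_p$ put
$$F(x,y,z)=yz+Q(x)+(1-z^{p-1})(f(x)-Q(x)).$$
Then $\deg F=D+p-1$. Summing over $y$ first, we find that $\widehat F(b,\beta,\gamma)$ equals $p\widehat f(b)$ if $\beta=0$, and $p\zeta^{-\beta\gamma}\widehat Q(b)$ if $\beta\ne0$. Now apply (\ref{sign}) and (\ref{quad}).
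\end{proof}

\section{A multiplicative characterization of bent functions of maximal degree}\label{multi}
In this section we first take $V=\bF_q$, where $q=p^n>3$, with the form $\tr(bx)$. Stickelberger's theorem has often been applied to bent functions, for instance in \cite{LL}, and Hou's bounds are themselves proved by a divisibility argument. The next proposition recovers those bounds. What we need from it is the case of equality in part (iii).

\begin{prop}\label{mul}
Let $f:\bF_q\to\bF_p$ be bent and $0\leqslant j\leqslant q-1$. In the notation of {\rm(\ref{exp})}, the following statements hold.
\begin{itemize}
\item[(i)] If $s(j)>nd+1$, then $c_j(f)=0$.
\item[(ii)] If $s(j)\leqslant nd$, then $c_{q-1-j}(\varepsilon_f)=0$.
\item[(iii)] If $s(j)=nd+1$, then $c_j(f)\ne0$ if and only if $c_{q-1-j}(\varepsilon_f)\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
Assume first that $0<j<q-1$, and put
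$$A_j=\sum_{x\in\bF_q^*}\zeta^{f(x)}\omega^{-j}(x),\qquad B_j=\sum_{b\in\bF_q^*}\varepsilon_f(b)\zeta^{f^*(b)}\omega^j(b).$$
Multiplying (\ref{sign}) by $\omega^j(b)$ and summing over $b\ne0$, we get
$$g^nB_j=\sum_{x\in\bF_q}\zeta^{f(x)}\sum_{b\in\bF_q^*}\omega^j(b)\zeta^{-\tr(bx)}=\omega^j(-1)\,G(\omega^j)\,A_j.$$
By Theorem~\ref{stick}, $\nu(G(\omega^j))=s(q-1-j)=2nd-s(j)$. Therefore
\begin{align}\label{val}\nu(A_j)=\nu(B_j)+s(j)-nd,\end{align}
where both sides may be infinite.

We have $\zeta^t\equiv1+t(\zeta-1)\pmod{\fP^2}$ and $\sum_{x\ne0}\omega^{-j}(x)=0$. So $\nu(A_j)\geqslant1$, and by (\ref{coef}) the quotient $A_j/(\zeta-1)$ reduces to $-c_j(f)$ modulo $\fP$. Likewise $B_j$ reduces to $-c_{q-1-j}(\varepsilon_f)$. Thus
$$c_j(f)\ne0\iff\nu(A_j)=1,\qquad c_{q-1-j}(\varepsilon_f)\ne0\iff\nu(B_j)=0.$$
As $\nu(A_j)\geqslant1$ and $\nu(B_j)\geqslant0$, all three statements follow from (\ref{val}).

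It remains to treat $j=q-1$ and $j=0$. Since $nd\geqslant2$, these fall under (i) and (ii) respectively. From $\nu(\widehat f(0))=nd\geqslant2$ and
$$\widehat f(0)\equiv(\zeta-1)\sum_xf(x)\pmod{\fP^2}$$
we obtain $c_{q-1}(f)=0$. From $\sum_b\widehat f(b)=q\zeta^{f(0)}$ we see that the sum $\sum_b\varepsilon_f(b)\zeta^{f^*(b)}$ has valuation $nd>0$. Hence $c_{q-1}(\varepsilon_f)=0$.
\end{proof}

\begin{cor}\label{two}
Every bent function in two variables over $\bF_p$ is weakly regular and has degree at most $p-1$.
\end{cor}
\begin{proof}
By Proposition~\ref{mul}(ii), $\deg\varepsilon_f\leqslant p-2$. By Lemma~\ref{sum}(i), the sum of $\varepsilon_f$ over any affine line is divisible by $p$. This sum of $p$ signs is odd, so it is $\pm p$. Thus $\varepsilon_f$ is constant on every line, and hence constant. The bound on the degree is (\ref{b2}).
\end{proof}

We next describe bent functions whose signs can be read off. The construction glues functions with disjoint Walsh supports, as in \cite{CM2}, but the supports are graphs of quadratic maps instead of affine subspaces.

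\begin{prop}\label{glue}
Let $k,l\geqslant1$. For each $c\in\bF_p^k$, let $Q_c$ be a quadratic form on $\bF_p^l$, and let $\pi_c:\bF_p^l\to\bF_p^k$ be a map whose coordinates have degree at most $2$. Assume that
\begin{itemize}
\item[(a)] for every $u\in\bF_p^l$, the map $c\mapsto\pi_c(u)$ is a permutation of $\bF_p^k$;
\item[(b)] for all $a,c\in\bF_p^k$, the polynomial $Q_c-a\cdot\pi_c$ is non-degenerate, say of type $e_c(a)$;
\item[(c)] $\deg(e_{c'}-e_{c''})\geqslant ld$ for some $c',c''\in\bF_p^k$.
\end{itemize}
Let $\tau(x,u)$ be the unique $c$ with $\pi_c(u)=x$. Then for every permutation $\rho$ of $\bF_p^k$, the function
$$f_\rho(z,x,u)=z\cdot\rho(\tau(x,u))+Q_{\tau(x,u)}(u)$$
is bent on $\bF_p^k\times\bF_p^k\times\bF_p^l$. It has degree $(2k+l)d+1$ for at least one of the two choices $\rho={\rm id}$ and $\rho=(c'\;c'')$.
\end{prop}
\begin{proof}
In $\widehat{f_\rho}(b,a,\alpha)$, the sum over $z$ vanishes unless $\tau(x,u)=c$, where $c=\rho^{-1}(b)$. This condition means that $x=\pi_c(u)$, so
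$$\widehat{f_\rho}(b,a,\alpha)=p^k\sum_{u\in\bF_p^l}\zeta^{Q_c(u)-a\cdot\pi_c(u)-\alpha\cdot u}.$$
By (\ref{quad}) and the identity $p=\eta(-1)g^2$, the function $f_\rho$ is bent, and
$$\varepsilon_{f_\rho}(b,a,\alpha)=\eta(-1)^k\,e_{\rho^{-1}(b)}(a).$$
Let $\mathbf 1_c$ be the characteristic function of $\{c\}$. The sign functions for the two choices of $\rho$ differ by
$$\pm\bigl(\mathbf 1_{c'}(b)-\mathbf 1_{c''}(b)\bigr)\bigl(e_{c'}(a)-e_{c''}(a)\bigr).$$
Apply Lemma~\ref{sum}(i) with a linear function $M$ such that $M(c')\ne M(c'')$. It shows that the first factor has degree at least $2kd-1$. So, with $n=2k+l$, one of the two sign functions has degree at least $nd-1$. Since $s(q-1-j)=2nd-s(j)$, Proposition~\ref{mul} shows that the corresponding $f_\rho$ has degree $nd+1$.
\end{proof}

\section{Proofs of Theorems~\ref{main1}--\ref{main3}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
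Identify $V$ with $\bF_q$, and recall that $s(q-1-j)=2nd-s(j)$. Parts (i) and (ii) of Proposition~\ref{mul} say that $\deg f\leqslant nd+1$ and $\deg\varepsilon_f\leqslant nd-1$. Part (iii) says that $f$ has a term of degree $nd+1$ if and only if $\varepsilon_f$ has a term of degree $nd-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{step}, it suffices to treat $n=4$ and $n=7$. In each case we verify the hypotheses of Proposition~\ref{glue}.

For $n=4$, take $k=1$ and $l=2$. Fix a non-square $\theta\in\bF_p$, and put
$$\pi_c(u_1,u_2)=u_2^2+c(u_1^2-\theta),\qquad Q_c(u_1,u_2)=2\beta_cu_1u_2+\gamma_cu_2^2.$$
Here $(\beta_0,\gamma_0)=(1,0)$, and for $c\ne0$ the pair $(\beta_c,\gamma_c)$ is a solution of
$$c^2\gamma_c^2+4c\beta_c^2=\theta.$$
A solution exists, because a non-degenerate binary quadratic form over $\bF_p$ represents every non-zero element. Condition (a) holds since $u_1^2-\theta$ never vanishes. The quadratic part of $Q_c-a\pi_c$ has determinant
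$$\det\begin{pmatrix}-ac&\beta_c\\ \beta_c&\gamma_c-a\end{pmatrix}=ca^2-c\gamma_ca-\beta_c^2.$$
For $c=0$ this is $-1$. For $c\ne0$ it is a quadratic polynomial in $a$ with discriminant $\theta$, so it has no root in $\bF_p$. This proves (b). The function $e_0$ is constant, while $\sum_ae_1(a)=-1$ by the standard evaluation of the sum of $\eta$ over a monic quadratic polynomial with non-zero discriminant \cite[Theorem 5.48]{LN}. By Lemma~\ref{sum}(i), $\deg(e_1-e_0)=p-1=2d$, which is (c).

For $n=7$, take $k=2$ and $l=3$, and identify $\bF_p^3$ with $\bF_{p^3}$. Choose $r\in R_3$ and a basis $\beta_1,\beta_2$ of the kernel of the trace. By Corollary~\ref{weigh}, the function
$$W(a_1,a_2)=\eta(r-a_1\beta_1-a_2\beta_2)$$
on $\bF_p^2$ has degree $3d$. So its polynomial contains a monomial $a_1^ia_2^j$ with $i+j=3d$ and $i,j\leqslant2d$. After interchanging $\beta_1$ and $\beta_2$ if necessary, we may assume that $i\leqslant j$, and then $0<i<p-1$. Let $\mu$ be a primitive element of $\bF_p$. For $c=(c_1,c_2)$, put $\mu_c=\mu$ if $c_2=0$ and $\mu_c=1$ otherwise, and define
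$$\pi_c(u)=\bigl(\mu_c\tr(\beta_1u^2)+c_1,\ \tr(\beta_2u^2)+c_2\bigr),\qquad Q_c(u)=\tr(ru^2).$$
Given $u$, the second coordinate of $\pi_c(u)$ determines $c_2$, and the first then determines $c_1$. So (a) holds. The quadratic part of $Q_c-a\cdot\pi_c$ is
$$\tr\bigl((r-\mu_ca_1\beta_1-a_2\beta_2)u^2\bigr).$$
The coefficient of $u^2$ lies in $R_3$ and is therefore non-zero. Hence (b) holds, with $e_c(a)=\kappa W(\mu_ca_1,a_2)$. Finally, $\mu^i\ne1$, so $a_1^ia_2^j$ occurs in
$$e_{(0,0)}(a)-e_{(0,1)}(a)=\kappa\bigl(W(\mu a_1,a_2)-W(a_1,a_2)\bigr).$$
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $H$ be the kernel of the trace on $K$, so that $R_5=r+H$. The orthogonal complement of $H$ under the trace form is $\bF_p$, and $K=X\oplus\bF_p$ because $\tr(r)=1$. Hence the trace form pairs $H$ and $X$ non-degenerately. The linear functions on $R_5\times X\times K^3$ are therefore
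$$L=\tr(bz+ax+\alpha u+\beta v+\gamma w),\qquad b\in X,\ a\in H,\ \alpha,\beta,\gamma\in K.$$
Write $y=u^2/z+v^2$, so that
$$f=\tr\bigl(z(x+y)+w^2/z\bigr)+\delta(x+y).$$

We first compute the Walsh transform $\sum\zeta^{f-L}$. For fixed $z,u,v$, put $t=x+y-\tr(ry)$. As $x$ runs through $X$, so does $t$. Since $\tr(z)=1$ and $\tr(a)=0$, we have
$$\tr(z(x+y))=\tr(zt)+\tr(ry),\qquad\tr(ax)=\tr(at)-\tr(ay),$$
and $\delta(x+y)=\delta(t)$. Put $A=r+a$, which lies in $R_5$ and so is non-zero. Then
\begin{align*}
f-L={}&\delta(t)+\tr(zt-at-bz)+\tr\left(\frac Azu^2-\alpha u\right)\\
&+\tr\left(Av^2-\beta v\right)+\tr\left(\frac1zw^2-\gamma w\right).
\end{align*}
We sum over $u$, $v$ and $w$ by (\ref{quadK}). The three signs cancel, since $\eta(A/z)\eta(A)\eta(1/z)=1$. With $m=b+\alpha^2/(4A)+\gamma^2/4$, the result is
$$\sum\zeta^{f-L}=G(\eta)^3\,\zeta^{-\tr(\beta^2/(4A))}\sum_{t\in X}\zeta^{\delta(t)-\tr(at)}\sum_{z\in R_5}\zeta^{\tr(z(t-m))}.$$
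The inner sum is $p^4\zeta^{t-m}$ if $t-m\in\bF_p$, and is $0$ otherwise. Exactly one $t\in X$ has $t-m\in\bF_p$. So every value of the Walsh transform is $p^4G(\eta)^3$ times a power of $\zeta$. As $|p^4G(\eta)^3|=p^{23/2}$, the function $f$ is bent and weakly regular.

We turn to the degree. By (\ref{b2}), $\deg f\leqslant23d$. The trace term of $f$ has degree at most $4(p-1)+2<23d$, because $R_5$ has dimension $4$. It thus suffices to show that $\Delta=\delta(x+y)$ has degree at least $23d$. Consider the homogeneous polynomial
$$P(Y_0,\dots,Y_4)=(Y_0-Y_4)^{2d}(Y_1-Y_4)^{2d}(Y_2-Y_4)^{d}(Y_3-Y_4)^{2d}$$
of degree $7d$, and write $P[x]=P(x_{[0]},\dots,x_{[4]})$ for $x\in K$. Note that $P[x+c]=P[x]$ for $c\in\bF_p$. The function
$$M=P[-x]\,\bigl(u_{[2]}u_{[3]}u_{[4]}\bigr)^{2d}\,w^{p^5-1}$$
has degree at most $7d+6d+10d=23d$. By Lemma~\ref{sum}(i), we only have to prove that $\sum\Delta M\ne0$.

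For given $z,u,v$ there is exactly one $x\in X$ with $x+y\in\bF_p$, and it satisfies $P[-x]=P[y]$. The sum over $w$ is $-1$. Hence
\begin{align}\label{test}\sum\Delta M=-\sum_{z\in R_5}\ \sum_{u,v\in K}\bigl(u_{[2]}u_{[3]}u_{[4]}\bigr)^{2d}\,P\left[\frac{u^2}z+v^2\right].\end{align}
Expand $P(S_0+T_0,\dots,S_4+T_4)$ into monomials $\prod_iS_i^{m_i}T_i^{n_i}$, and substitute $S_i=u_{[i]}^2/z_{[i]}$ and $T_i=v_{[i]}^2$. By Lemma~\ref{sum}(ii), the sum over $v$ of the corresponding term of (\ref{test}) vanishes unless $2\sum n_i\geqslant10d$, and the sum over $u$ vanishes unless $2\sum m_i+6d\geqslant10d$. Since $\sum m_i+\sum n_i=7d$, a non-zero term has equality in both places. Lemma~\ref{sum}(ii) then leaves only the monomial
$$S_0^dS_1^d\,T_0^dT_1^dT_2^dT_3^dT_4^d,$$
for which the sums over $u$ and over $v$ are both $-1$.

The coefficient of $Y_0^{2d}Y_1^{2d}Y_2^dY_3^dY_4^d$ in $P$ is $(-1)^d\binom{2d}d$, because the first three factors of $P$ must contribute $Y_0^{2d}Y_1^{2d}Y_2^d$. The surviving monomial therefore has coefficient $(-1)^d\binom{2d}d^3$, and
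$$\sum\Delta M=(-1)^{d+1}\binom{2d}{d}^3\sum_{z\in R_5}\bigl(z_{[0]}z_{[1]}\bigr)^{-d}.$$
The binomial coefficient is prime to $p$ since $2d<p$, and the last sum is non-zero by Lemma~\ref{singer}. Thus $\deg f=23d$. Lemma~\ref{step} now gives all odd $n\geqslant23$.
\end{proof}

\section{Conclusions}\label{con}
The smallest new case is $\bF_3^4$. In the proof of Theorem~\ref{main2}, take $\theta=-1$, $\beta_c=1$ for all $c$, $\gamma_1=1$ and $\gamma_0=\gamma_{-1}=0$. With $\rho={\rm id}$ we obtain the bent function
$$z\tau-u_1u_2-(\tau+\tau^2)u_2^2,\qquad\text{where }\tau=(x-u_2^2)(1+u_1^2).$$
It contains the monomial $zu_1^2u_2^2$, so its degree is $5$.

In three variables, the known entries of Table~\ref{t1} are illustrated by functions of the kind studied in \cite{CM1,CM2}. Over $\bF_3$, the function $(1+z^2)x^2+yz$ attains (\ref{b1}), and $x^2+xz^2+yz$ is weakly regular and attains (\ref{b2}). Over $\bF_5$, the function $(1+3z^4)x^2+yz$ is weakly regular and attains (\ref{b2}). Lemma~\ref{step} extends these to all odd $n\geqslant3$. With Theorem~\ref{main2} and Corollary~\ref{two}, this completes the ternary case.

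\begin{thm}
The largest degree of a bent function in $n$ variables over $\bF_3$ is $2$ for $n=2$, and $n+1$ for every $n\geqslant3$.
\end{thm}

For larger primes only finitely many dimensions remain. We do not know whether (\ref{b1}) is attained for $p\geqslant5$ and $n\in\{3,5\}$, or whether (\ref{b2}) is attained for $p\geqslant7$ and odd $n$ with $3\leqslant n\leqslant21$. Proposition~\ref{glue} cannot supply the first of these. Its condition (c) forces $l\leqslant2k$, so $n\in\{3,5\}$ would require $l=1$, and then (b) makes every $e_c$ constant.

\end{document}
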